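\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}

\title{Bundles over finite CW complexes \\ need not be CW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the total space of a fibre bundle whose base and fibre are finite CW complexes need not be homeomorphic to a CW complex.
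For each \( n \geq 2 \), we construct a complex with four cells, homotopy equivalent to the \( n \)-sphere, over which a principal bundle with Lie structure group admits a CW structure exactly when it is trivial, and a vector bundle of positive rank admits one exactly when it has a nowhere zero section.
We obtain vector bundles with no CW structure in every rank at least \( 2 \), over bases of the least possible dimension when the rank is even.
We also determine the pairs of compact Lie groups \( H \subseteq G \) for which every \( G \)-CW complex admits an \( H \)-CW structure.
\end{abstract}

\section*{Introduction}

CW complexes, introduced by Whitehead in \cite{whitehead}, are preserved by many of the constructions of algebraic topology.
Covering spaces, mapping cylinders of cellular maps, products with a finite complex, and Thom spaces of vector bundles all come with cell structures \cite{fritsch, hatcher, milnor_stasheff}.
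Other constructions preserve them only up to homotopy.
This is the case for spaces of maps out of a finite complex, by a theorem of Milnor \cite{milnor}, and for open subsets, which by an example of Cauty \cite{cauty} may have no CW structure.

Fibre bundles generalise both products and covering spaces, and it is a folklore question on which side they fall.
\begin{quote}
\emph{If the base and the fibre of a fibre bundle are finite CW complexes, is the total space homeomorphic to a CW complex?
Is the total space of a vector bundle over a finite CW complex homeomorphic to a CW complex?}
\end{quote}
Up to homotopy equivalence the answer is positive, even for fibrations, by results of Stasheff \cite{stasheff} and Sch\"on \cite{schon}.
Up to homeomorphism, there is an evident attempt: trivialise the bundle over each cell of the base, and multiply that cell by the cells of the fibre.
This partitions the total space into open cells, but a cell may now be attached along cells of the same or of higher dimension.
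Cellular approximation repairs the attaching maps at the price of changing the space.

The same difficulty is familiar in equivariant topology.
If \( G \) is a compact Lie group and \( H \) is a closed subgroup, then a \( G \)-CW complex can be built out of \( H \)-cells, though not in order of dimension \cite{may_sigurdsson}.
Illman gave an example showing that a \( G \)-CW structure need not restrict to an \( H \)-CW structure, and proved that an \( H \)-CW complex can always be found in the same \( H \)-homotopy type \cite[Section 2 and Theorem A]{illman}; see also \cite[Appendix B]{schwede}.
This is the closest earlier work that we know of.

In this article, we answer both questions in the negative.
We exclude every CW structure on the total space, with no assumption of compatibility with the projection or with the cells of the base.
To our knowledge, no such bundle over a finite complex was known.
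Our examples all come from one family of bases, over which the questions can be decided completely for principal bundles and vector bundles.

\begin{thm*}
For each \( n \geq 2 \), there is a CW complex \( B_n \) of dimension \( n + 1 \), with four cells, which deformation retracts onto \( S^n \) and has the following properties.
\begin{enumerate}
    \item Let \( E \to B_n \) be a fibre bundle whose fibre is a non-empty, finite-dimensional CW complex.
    If \( E \) is homeomorphic to a CW complex, then the bundle has a section.
    \item For a Lie group \( G \), the total space of a principal \( G \)-bundle over \( B_n \) is homeomorphic to a CW complex if and only if the bundle is trivial.
    \item The total space of a vector bundle of positive rank over \( B_n \) is homeomorphic to a CW complex if and only if the bundle has a nowhere zero section.
\end{enumerate}
\end{thm*}

\noindent For example, the pullback of the Hopf bundle to \( B_2 \) is a compact metrisable space which is homotopy equivalent to \( S^3 \) and locally homeomorphic to the finite complex \( B_2 \times S^1 \), and which has no CW structure.

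We draw three consequences.
First, the phenomenon occurs over arbitrary homotopy types: if some map from a sphere of dimension at least \( 2 \) into the base fails to lift, then the bundle has a pullback along a homotopy equivalence with no CW structure.
Secondly, vector bundles with no CW structure exist over finite complexes in rank \( r \) if and only if \( r \geq 2 \), and for even \( r \) the least dimension of the base is exactly \( r + 1 \).
Thirdly, the failure found by Illman occurs for \emph{every} pair \( H \subseteq G \) with \( \dim H < \dim G \), already for a free action with four equivariant cells.

The top cell of \( B_n \) is attached by a map which pinches a one-parameter family of parallel spheres to points, and distributes these points along a Peano curve filling \( S^n \).
Over such a base, the total space of a bundle contains a hypersurface of singular points, each of which has lifts of these spheres arbitrarily close to it.
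In a CW structure, some of the lifts would lie inside a single open cell, and contracting one of them there would produce a section.
Space-filling attaching maps are a standard source of pathological complexes, and it is equally standard to locate skeleta by invariance of domain.
The new step is to make the pinched spheres detect the twisting of a bundle.

\subsection*{Structure of the article}

In Section \ref{sec:base}, we describe how a hypersurface of singular points sits in a CW complex (Proposition \ref{prop:hypersurface}), then define \( B_n \) and establish the two properties of it that we need.
In Section \ref{sec:obstruction}, we extract a section from a CW structure on the total space of a bundle (Theorem \ref{thm:section}), and apply this to principal bundles and to arbitrary bases (Corollaries \ref{cor:principal} and \ref{cor:any_base}).
In Section \ref{sec:sharp}, we construct CW structures on vector bundles in the complementary cases, which gives the classification over \( B_n \) (Theorem \ref{thm:vector}) and the bounds on rank and dimension (Theorem \ref{thm:ranks}).
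We end with the application to compact Lie groups (Theorem \ref{thm:equivariant}).

\subsection*{Notation and prerequisites}

Maps are continuous, fibre bundles are locally trivial, and vector bundles are real and of finite rank.
We use the same letter for a bundle and its total space.
We say that a space \emph{admits a CW structure} if it is homeomorphic to a CW complex, finite or not.
The \( k \)-skeleton of a CW complex \( X \) is \( X^k \), with \( X^{-1} \eqdef \varnothing \), and ``cell'' means open cell.
The subspace \( X^k \setminus X^{k-1} \) is open in \( X^k \), and is the topological disjoint union of the \( k \)-cells.
A compact subset of \( X \) lies in a finite subcomplex.
We write \( D^k \) for the closed unit ball in \( \R^k \).

To recognise finite complexes, we use the following case of \cite[Proposition A.2]{hatcher}.
Suppose that a compact Hausdorff space is partitioned into finitely many subsets, each with an assigned dimension.
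Suppose that, for each subset of dimension \( k \), there is a map from \( D^k \) which sends the interior bijectively onto the subset, and the boundary into the union of the subsets of lower dimension.
Then the partition is a CW structure.

A point of a space is \emph{\( k \)-Euclidean} if it has an open neighbourhood homeomorphic to \( \R^k \), and a \emph{\( k \)-manifold} is a Hausdorff space whose points are all \( k \)-Euclidean.
By \emph{invariance of domain} \cite[Theorem 2B.3]{hatcher}, an injective map between \( k \)-manifolds is open, and there is no injective map from a non-empty \( k \)-manifold to a manifold of lower dimension.

Fibre bundles have the homotopy lifting property for CW complexes \cite[Proposition 4.48]{hatcher}.
In particular, if \( p \colon E \to B \) is a bundle over a CW complex, and \( h \) is a map into \( E \) such that \( ph \) is a homotopy equivalence, then \( p \) has a section.
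We also use the fact that smooth manifolds admit CW structures.
Two further classical results are needed only for Lemma \ref{lem:no_reduction}.
\begin{enumerate}
    \item If \( G \) is a compact Lie group and \( k \geq 1 \), clutching gives a bijection between the isomorphism classes of principal \( G \)-bundles over \( S^{k+1} \) and the orbits of \( \pi_k(G) \) under conjugation by \( \pi_0(G) \) \cite[\S 18.5]{steenrod}.
    \item A compact connected Lie group has the rational homotopy type of a product of odd-dimensional spheres of the same total dimension \cite{serre}.
    Thus, for every compact Lie group \( G \),
    \begin{equation} \label{eq:dimension}
        \dim G = \sum_{k \geq 1} k \cdot \dim_\Q \left( \pi_k(G) \otimes \Q \right).
    \end{equation}
\end{enumerate}

\section{The Peano expansion of a sphere} \label{sec:base}

\subsection{Manifolds inside CW complexes}

The skeleta of a CW complex are not determined by its topology, and its singular points need not form a subcomplex.
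We start by isolating what can nevertheless be said about them.

\begin{lem} \label{lem:domain}
Let \( X \) be a CW complex, \( M \) a non-empty \( k \)-manifold, and \( j \colon M \to X^k \) an injective map.
Then \( j(M) \setminus X^{k-1} \) is a non-empty open subset of \( X^k \).
\end{lem}
\begin{proof}
Let \( l \leq k \) be least such that \( j(M) \subseteq X^l \).
The preimage of \( X^l \setminus X^{l-1} \) is a non-empty open subset of \( M \), which \( j \) maps injectively into an \( l \)-manifold.
By invariance of domain, \( l = k \) and the image is open in \( X^k \setminus X^{k-1} \), hence in \( X^k \).
\end{proof}

\begin{cor} \label{cor:product}
Let \( Y, Z \) be CW complexes with \( \dim Y + \dim Z < k \).
Then there is no injective map from a non-empty \( k \)-manifold to \( Y \times Z \).
\end{cor}
\begin{proof}
Such a map would send a closed \( k \)-ball into a product of finite subcomplexes, which is a CW complex of dimension less than \( k \).
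This contradicts Lemma \ref{lem:domain} applied to the interior of the ball.
\end{proof}

\begin{prop} \label{prop:hypersurface}
Let \( X \) be a CW complex, \( N \geq 1 \), and \( \Omega \) an open subset of \( X \) contained in \( X^N \).
\begin{enumerate}
    \item A point of \( \Omega \) which lies in an \( N \)-cell is \( N \)-Euclidean in \( X \).
    \item Let \( A \subseteq \Omega \) be a subspace which is an \( (N-1) \)-manifold, and none of whose points is \( N \)-Euclidean in \( X \).
    Then there is an open set \( O \subseteq \Omega \) such that \( O \cap X^{N-1} \) is a dense subset of \( A \).
\end{enumerate}
\end{prop}
\begin{proof}
An \( N \)-cell \( e \) is open in \( X^N \), so \( e \cap \Omega \) is open in \( \Omega \), hence in \( X \).
It is also open in \( e \), which proves the first point.

In the second point, it follows that \( A \subseteq X^{N-1} \).
Let \( A_0 \eqdef A \setminus X^{N-2} \).
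By Lemma \ref{lem:domain}, \( A_0 \) is open in \( X^{N-1} \) and meets every non-empty open subset of \( A \).
We choose an open set of \( X \) whose intersection with \( X^{N-1} \) is \( A_0 \), and let \( O \) be its intersection with \( \Omega \).
\end{proof}

\subsection{Definition and first properties}

Fix \( n \geq 2 \), and give \( S^n \) the CW structure with one vertex \( * \) and one \( n \)-cell.
For \( 0 < t \leq 1 \), let \( D_t \subseteq D^n \) be the concentric closed ball of radius \( t \), and let \( \Sigma_t \) be its boundary.

Choose three disjoint closed round balls \( \Delta_1, \Delta_2, \Delta_3 \) in \( \Int D_{1/2} \).
Let \( \psi \colon D_{1/2} \to S^n \) be a map which sends their interiors homeomorphically onto \( S^n \setminus \{*\} \), with degrees \( 1, 1, -1 \) respectively, and sends all other points to \( * \).
It induces a map \( D_{1/2}/\Sigma_{1/2} \to S^n \) of degree \( 1 \).
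Choose also a Peano curve, that is, a surjective map
\[
    \gamma \colon [\tfrac12, 1] \to S^n, \qquad \text{with } \gamma(\tfrac12) = \gamma(1) = *,
\]
and define \( \varphi \colon D^n \to S^n \) by
\[
    \varphi(x) \eqdef
    \begin{cases}
        \psi(x) & \text{if } |x| \leq \frac12, \\
        \gamma(|x|) & \text{if } |x| \geq \frac12.
    \end{cases}
\]

\begin{dfn}[Peano expansion]
The \emph{Peano expansion} \( B_n \) of \( S^n \) is obtained by gluing \( D^n \times [0,1] \) to \( S^n \) along \( (D^n \times \{0\}) \cup (\bd D^n \times [0,1]) \), by the map \( (x, s) \mapsto \varphi(x) \).
We let
\[
    \chi \colon D^n \times [0,1] \to B_n
\]
be the canonical map, and \( C \eqdef B_n \setminus S^n \).
\end{dfn}

\noindent Since \( \varphi(\bd D^n) = \{*\} \), the space \( B_n \) is a CW complex with four cells: the two cells of \( S^n \), the \( n \)-cell \( \chi(\Int D^n \times \{1\}) \), and the \( (n+1) \)-cell \( \chi(\Int D^n \times (0,1)) \).
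The cylinder deformation retracts onto the part along which it is glued, so \( B_n \) deformation retracts onto \( S^n \).
Moreover, \( \chi \) restricts to a homeomorphism \( \Int D^n \times (0,1] \cong C \), so \( C \) is contractible.

\begin{lem} \label{lem:two_sheets}
There is an injective map \( j \) from an \( (n+1) \)-manifold to \( B_n \), whose image contains \( S^n \setminus \{*\} \) but is not a neighbourhood of any point of \( S^n \setminus \{*\} \).
\end{lem}
\begin{proof}
For \( i \in \{1, 2\} \), let \( u_i \colon S^n \setminus \{*\} \to \Int \Delta_i \) be inverse to the restriction of \( \psi \).
Define \( j \colon (S^n \setminus \{*\}) \times (-1, 1) \to B_n \) by
\[
    j(b, s) \eqdef
    \begin{cases}
        \chi(u_1(b), s) & \text{if } s \geq 0, \\
        \chi(u_2(b), -s) & \text{if } s \leq 0.
    \end{cases}
\]
Both expressions give \( b \) when \( s = 0 \), and \( j \) is injective because \( \Delta_1 \) and \( \Delta_2 \) are disjoint.
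Given \( b \neq * \), pick \( t \in (\frac12, 1) \) with \( \gamma(t) = b \), and \( x \in \Sigma_t \).
The points \( \chi(x, s) \) with \( s > 0 \) are outside the image of \( j \), and converge to \( b \) as \( s \to 0 \).
\end{proof}

\begin{dfn}[Cap]
For \( t \in (\frac12, 1) \) and \( \varepsilon \in (0, 1) \), the \emph{cap} \( Q_{t, \varepsilon} \) is the subspace
\[
    (D_t \times \{\varepsilon\}) \cup (\Sigma_t \times [0, \varepsilon]) \subseteq D^n \times [0,1].
\]
It is an \( n \)-ball with boundary \( \bd Q_{t, \varepsilon} = \Sigma_t \times \{0\} \).
We call \( D_t \times \{\varepsilon\} \) its \emph{top}, and \( \Sigma_t \times [0, \varepsilon] \) its \emph{side}.
\end{dfn}

\begin{lem} \label{lem:cap}
Let \( Q = Q_{t, \varepsilon} \) be a cap, and let \( g \colon Q \to B_n \) be a map which agrees with \( \chi \) on the side and sends the top into \( C \).
Then \( g \) is constant on \( \bd Q \), and the induced map \( Q / \bd Q \to B_n \) is a homotopy equivalence.
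\end{lem}
\begin{proof}
On \( \bd Q \), the map \( g \) has constant value \( \gamma(t) \).
The restrictions of \( g \) and \( \chi \) to the top are maps into the contractible space \( C \) which agree on \( \Sigma_t \times \{\varepsilon\} \).
They are therefore homotopic relative to this sphere, and we may assume that \( g \) is the restriction of \( \chi \).

Identify \( Q \) with \( D_t \times \{0\} \) by a homeomorphism which fixes their common boundary.
By convexity, their inclusions into \( D_t \times [0, \varepsilon] \) are homotopic relative to the boundary.
Composing with \( \chi \), we see that it suffices to show that the map \( D_t / \Sigma_t \to S^n \) induced by \( \varphi \) has degree \( 1 \).

For \( \tau \in [\frac12, t] \), replace \( \gamma(|x|) \) with \( \gamma(\min(|x|, \tau)) \) in the definition of \( \varphi \).
This gives a homotopy through maps which are constant on \( \Sigma_t \).
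At \( \tau = t \) it is the restriction of \( \varphi \), and at \( \tau = \frac12 \) it is the extension of \( \psi \) by the constant \( * \), which has degree \( 1 \).
\end{proof}

\section{From cell structures to sections} \label{sec:obstruction}

\subsection{The obstruction}

The argument takes place near \( B_n \), so we allow the base to be larger.

\begin{dfn}[Exposed expansion]
Let \( B \) be a CW complex containing \( B_n \) as a subcomplex.
We say that \( B_n \) is \emph{exposed} in \( B \) if \( C \) is open in \( B \), and \( B_n \) has an open neighbourhood in \( B \) which is contained in \( B^{n+1} \).
\end{dfn}

\noindent In particular, \( B_n \) is exposed in itself.
Throughout this subsection, \( B_n \) is exposed in \( B \), the set \( W \subseteq B^{n+1} \) is an open neighbourhood as in the definition, and \( p \colon E \to B \) is a fibre bundle whose fibre \( F \) is a non-empty CW complex of finite dimension \( m \).
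We let
\[
    N \eqdef n + m + 1.
\]
Let \( F^\circ \) be the set of \( m \)-Euclidean points of \( F \).
It is open, contains all the \( m \)-cells, and is preserved by every homeomorphism of \( F \).
Hence there is a subset \( E^\circ \subseteq E \) which corresponds to \( U \times F^\circ \) in every local trivialisation \( p^{-1}(U) \cong U \times F \).
The subspace
\[
    A \eqdef E^\circ \cap p^{-1}(S^n \setminus \{*\})
\]
is a non-empty \( (N-1) \)-manifold.

\begin{lem} \label{lem:singular}
No point of \( p^{-1}(S^n) \) is \( N \)-Euclidean in \( E \).
\end{lem}
\begin{proof}
We work in a trivialisation \( U \times F \), with \( U \subseteq W \) open, and consider a point \( (b, f) \) with \( b \in S^n \).

Suppose first that \( (b, f) \in A \), and let \( j \) be the map of Lemma \ref{lem:two_sheets}.
Then
\[
    j \times \mathrm{id} \colon j^{-1}(U) \times F^\circ \to U \times F
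\]
is an injective map from an \( N \)-manifold, and its image contains \( (b, f) \).
If this point were \( N \)-Euclidean, the image would be a neighbourhood of it, by invariance of domain.
Projecting to \( U \), the image of \( j \) would be a neighbourhood of \( b \), contradicting Lemma \ref{lem:two_sheets}.

The \( N \)-Euclidean points form an open set, so none of them is in the closure of \( A \).
Since \( S^n \setminus \{*\} \) is dense in \( S^n \), this settles the case in which \( f \) is in the closure of \( F^\circ \).
Otherwise, \( f \) has a neighbourhood which meets no \( m \)-cell.
Then \( (b, f) \) has a neighbourhood contained in \( B^{n+1} \times F^{m-1} \), and Corollary \ref{cor:product} applies.
\end{proof}

\begin{prop} \label{prop:sphere_in_cell}
Suppose that \( E \) is given a CW structure.
Then there is a dense subset \( A_0 \subseteq A \) such that, for each \( a \in A_0 \), there exist
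\begin{enumerate}
    \item a cell \( e \subseteq p^{-1}(C) \) of \( E \) whose closure contains \( a \), and
    \item a map \( h \colon S^n \to e \cup \{a\} \) such that \( ph \colon S^n \to B_n \) is a homotopy equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Let \( \Omega \eqdef p^{-1}(W) \).
If a \( k \)-cell of \( E \) meets \( \Omega \), then a non-empty open subset of the cell maps injectively to \( B^{n+1} \times F \), so \( k \leq N \) by Corollary \ref{cor:product}.
Thus \( \Omega \subseteq E^N \).
By Lemma \ref{lem:singular} and Proposition \ref{prop:hypersurface}, no \( N \)-cell meets \( p^{-1}(S^n) \), and there is an open set \( O \subseteq \Omega \) such that
\[
    A_0 \eqdef O \cap E^{N-1}
\]
is a dense subset of \( A \).

Let \( a \in A_0 \) and \( b \eqdef p(a) \).
Since \( b \neq * \) and \( \gamma \) is surjective, there is \( t \in (\frac12, 1) \) such that \( \gamma(t) = b \), that is, \( \chi(\Sigma_t \times \{0\}) = \{b\} \).
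Choose a section \( \sigma \) of \( p \) over an open neighbourhood \( U \) of \( b \), such that \( \sigma(b) = a \) and \( \sigma(U) \subseteq O \).
By compactness of \( \Sigma_t \), there is \( \varepsilon \in (0,1) \) such that \( \chi(\Sigma_t \times [0, \varepsilon]) \subseteq U \).
Consider
\[
    T \eqdef \sigma\chi(\Sigma_t \times (0, \varepsilon]).
\]
This set is contained in \( O \).
It lies over \( C \), so it is disjoint from \( A_0 \), and it follows that \( T \subseteq E^N \setminus E^{N-1} \).
Since \( n \geq 2 \), the set \( T \) is connected, so it is contained in a single \( N \)-cell \( e \).
The point \( a \) is in the closure of \( T \), hence of \( e \).

The set \( p^{-1}(C) \) is open, and its frontier is contained in \( p^{-1}(S^n) \).
The cell \( e \) is connected, meets \( p^{-1}(C) \), and misses \( p^{-1}(S^n) \).
Therefore \( e \subseteq p^{-1}(C) \).

Finally, we define a map \( Q_{t, \varepsilon} \to e \cup \{a\} \).
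On the side of the cap, we take \( \sigma\chi \).
This sends \( \Sigma_t \times \{\varepsilon\} \) into \( e \cong \R^N \), so we can extend it over the top with values in \( e \).
The resulting map has constant value \( a \) on \( \bd Q_{t, \varepsilon} \), and so induces
\[
    h \colon S^n \cong Q_{t, \varepsilon} / \bd Q_{t, \varepsilon} \to e \cup \{a\}.
\]
Its composite with \( p \) agrees with \( \chi \) on the side, and sends the top into \( p(e) \subseteq C \).
By Lemma \ref{lem:cap}, \( ph \) is a homotopy equivalence.
\end{proof}

\begin{thm} \label{thm:section}
Let \( B_n \) be exposed in \( B \), and let \( p \colon E \to B \) be a fibre bundle whose fibre is a non-empty, finite-dimensional CW complex.
If \( E \) admits a CW structure, then \( p \) has a section over \( B_n \).
If, in addition, \( p \) is a vector bundle of positive rank, then it has a nowhere zero section over \( B_n \).
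\end{thm}
\begin{proof}
Since \( A \) is non-empty, Proposition \ref{prop:sphere_in_cell} provides a map \( h \) into \( p^{-1}(B_n) \) such that \( ph \) is a homotopy equivalence onto \( B_n \).
Homotopy lifting turns it into a section.

Suppose that \( p \) is a vector bundle of positive rank, so that \( A = p^{-1}(S^n \setminus \{*\}) \), and let \( Z \) be the image of the zero section over \( B_n \).
Being compact, \( Z \) is contained in a finite subcomplex \( L \) of \( E \).
The fibres of \( p \) are closed and non-compact, so \( A \setminus L \) is a non-empty open subset of \( A \), and contains a point \( a \in A_0 \).

Let \( e \) and \( h \) be as in Proposition \ref{prop:sphere_in_cell}.
The closure of \( e \) contains \( a \), so \( e \) is not a cell of \( L \), and \( e \cup \{a\} \) is disjoint from \( Z \).
Thus \( h \) takes values in the bundle \( p^{-1}(B_n) \setminus Z \to B_n \) of non-zero vectors, which therefore has a section.
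\end{proof}

\subsection{Principal bundles and arbitrary bases}

\begin{cor} \label{cor:principal}
Let \( G \) be a Lie group.
A principal \( G \)-bundle over \( B_n \) admits a CW structure if and only if it is trivial.
In particular, the pullback of the Hopf bundle \( S^3 \to S^2 \) along a retraction \( B_2 \to S^2 \) is a circle bundle over a finite complex which admits no CW structure.
\end{cor}
\begin{proof}
The group \( G \) admits a CW structure of finite dimension, and a principal bundle with a section is trivial, so one direction follows from Theorem \ref{thm:section}.
Conversely, \( B_n \times G \) is a CW complex because \( B_n \) is finite.
The pullback of the Hopf bundle is non-trivial, since it restricts to the Hopf bundle over \( S^2 \).
\end{proof}

\begin{comm}
In this example, the proof can be seen directly.
We have \( p^{-1}(S^2) = S^3 \) and \( p^{-1}(C) \cong C \times S^1 \).
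Each circle \( \Sigma_t \) bounds a disc which covers \( S^2 \) with degree \( 1 \).
Consequently, a local trivialisation near \( \gamma(t) \) and a trivialisation over \( C \) differ by one full turn along the small loop \( \chi(\Sigma_t \times \{\varepsilon\}) \).
Arbitrarily close to every point of \( S^3 \), there are thus loops which generate the fundamental group of \( p^{-1}(C) \).
A CW structure would have to cut all of them with \( 3 \)-cells, and could do so only near its \( 2 \)-skeleton.
\end{comm}

\begin{cor} \label{cor:any_base}
Let \( E \to K \) be a fibre bundle over a CW complex, whose fibre is a non-empty, finite-dimensional CW complex, and let \( f \colon S^n \to K \) be a map with \( n \geq 2 \).
Suppose that \( f^*E \) has no section, or that \( E \) is a vector bundle of positive rank and \( f^*E \) has no nowhere zero section.
Then there is a CW complex \( B \), obtained by adding six cells to \( K \), and a deformation retraction \( \rho \colon B \to K \), such that \( \rho^*E \) admits no CW structure.
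\end{cor}
\begin{proof}
By homotopy lifting, the hypothesis depends only on the homotopy class of \( f \), so we may take \( f \) to be cellular.
Its mapping cylinder is obtained by adding four cells to \( K \).
Let \( B \) be the union of the mapping cylinder and \( B_n \) along \( S^n \), and let \( \rho \) be the composite of the deformation retractions of \( B_n \) onto \( S^n \) and of the mapping cylinder onto \( K \).

The complement of \( C \) in \( B \) is a subcomplex, and \( B \setminus K \) is an open neighbourhood of \( B_n \) contained in \( B^{n+1} \).
Thus \( B_n \) is exposed in \( B \).
The restriction of \( \rho^*E \) to \( S^n \) is \( f^*E \), so the claim follows from Theorem \ref{thm:section}.
\end{proof}

\section{Vector bundles and group actions} \label{sec:sharp}

\subsection{Cell structures on vector bundles}

We now show that the obstruction is sharp.
Given a vector bundle \( V \) over a finite complex, we choose a metric and write \( S(V) \) for its unit sphere bundle.
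The cells that we use are adapted from the classical cell structure on a Thom space \cite[\S 18]{milnor_stasheff}.

\begin{lem} \label{lem:vertex}
Let \( X \) be a finite CW complex and \( b \in X \).
Then there is a finite CW structure on \( X \) in which \( b \) is a vertex, and whose \( k \)-skeleton contains \( X^k \) for all \( k \).
\end{lem}
\begin{proof}
We prove, by induction on the dimension \( k \) of the cell containing \( b \), that this can be achieved by subdividing that cell and cells of lower dimension.
If \( k = 0 \) there is nothing to change, and if \( k = 1 \) we cut an edge in two.

Let \( k \geq 2 \), choose a characteristic map \( \Phi \colon D^k \to X \) with \( \Phi(0) = b \), and fix \( x \in \bd D^k \).
By the inductive hypothesis, we may assume that \( \Phi(x) \) is a vertex.
Let \( w \colon D^{k-1} \to \bd D^k \) send the boundary to \( x \), and the interior homeomorphically onto the complement of \( x \).
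We divide the cell into the vertex \( b \), an edge with characteristic map \( \lambda \mapsto \Phi(\lambda x) \), and a \( k \)-cell with characteristic map
\[
    [0,1] \times D^{k-1} \to X, \qquad (\lambda, y) \mapsto \Phi(\lambda w(y)).
\]
The boundary of the latter lands in the union of \( X^{k-1} \) and the closure of the new edge.
The skeleta have only grown, so all other cells are still attached along cells of lower dimension.
\end{proof}

\begin{prop} \label{prop:positive}
Let \( V \) be a vector bundle of rank \( r \geq 1 \) over a finite CW complex \( B \).
Then \( S(V) \) and \( V \) admit CW structures in each of the following cases:
\begin{enumerate}
    \item \( r = 1 \);
    \item \( V \) has a nowhere zero section;
    \item \( \dim B \leq r \).
\end{enumerate}
\end{prop}
\begin{proof}
Let \( q \colon S(V) \to B \) be the projection.
Scalar multiplication is a proper surjection \( S(V) \times [0, \infty) \to V \), and identifies \( V \) with the union of the mapping cylinder of \( q \) and \( S(V) \times [1, \infty) \).
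It is therefore enough to find finite CW structures on \( S(V) \) and \( B \) for which \( q \) is cellular.
If \( r = 1 \), then \( q \) is a double cover and we lift the cells of \( B \).
From now on, let \( r \geq 2 \).

Let \( \Phi \colon D^k \to B \) be a characteristic map, and let \( s \colon D^k \to S(V) \) be a lift of \( \Phi \).
The orthogonal complement of \( s \) in \( \Phi^*V \) is trivial.
Hence there is a map
\[
    \hat{s} \colon D^k \times D^{r-1} \to S(V)
\]
which, for each \( x \in D^k \), sends \( \{x\} \times \bd D^{r-1} \) to \( s(x) \), and \( \{x\} \times \Int D^{r-1} \) bijectively onto the rest of the fibre over \( \Phi(x) \).
The maps \( s \) and \( \hat{s} \) partition the preimage of the cell into a \( k \)-cell and a \( (k + r - 1) \)-cell.
Suppose that such a lift is chosen for each cell of \( B \).
The boundary of \( \hat{s} \) lands in \( s(\Int D^k) \cup q^{-1}(B^{k-1}) \), which is a union of cells of dimension at most \( k + r - 2 \).
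We thus obtain a CW structure, for which \( q \) is cellular, provided that
\begin{equation} \label{eq:condition}
    \text{each } s(\bd D^k) \text{ lies in a union of cells of dimension less than } k.
\end{equation}
In the second case, let \( \sigma \) be a section of \( q \).
The lifts \( s \eqdef \sigma\Phi \) satisfy \eqref{eq:condition}.

In the third case, view \( D^r \) as the cone on \( D^{r-1} \).
This gives each \( r \)-cell of \( B \) a characteristic map \( \Phi \colon D^{r-1} \times [0,1] \to B \) which sends \( D^{r-1} \times \{1\} \) to a single point \( b_\Phi \in B^{r-1} \).
Applying Lemma \ref{lem:vertex} repeatedly to \( B^{r-1} \), we may assume that all the \( b_\Phi \) are vertices.
Since \( S^{r-1} \) is \( (r-2) \)-connected, \( q \) has a section \( \sigma \) over \( B^{r-1} \), and we use it to lift the cells of \( B^{r-1} \) as before.

For an \( r \)-cell, \( \sigma\Phi \) is a lift of \( \Phi \) on
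\[
    (D^{r-1} \times \{0\}) \cup (\bd D^{r-1} \times [0,1]).
\]
This subspace is a retract of \( D^{r-1} \times [0,1] \), and \( \Phi^*S(V) \) is trivial, so the lift extends to a lift \( s \) of \( \Phi \).
The boundary of \( s \) lands in \( \sigma(B^{r-1}) \cup q^{-1}(b_\Phi) \).
Because \( b_\Phi \) is a vertex, this is a union of cells of dimension at most \( r - 1 \), so \eqref{eq:condition} holds.
\end{proof}

\begin{thm} \label{thm:vector}
Let \( V \) be a vector bundle of positive rank over \( B_n \).
The following are equivalent:
\begin{enumerate}
    \item \( V \) admits a CW structure;
    \item \( S(V) \) admits a CW structure;
    \item \( V \) has a nowhere zero section.
\end{enumerate}
\end{thm}
\begin{proof}
Each of the first two conditions implies the third by Theorem \ref{thm:section}, and the third implies both by Proposition \ref{prop:positive}.
\end{proof}

\begin{rmk}
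The bundle \( V \oplus \R \) always has a nowhere zero section.
Hence, for every vector bundle \( V \) over a finite complex, the space \( V \times \R \) admits a CW structure, even when \( V \) does not.
\end{rmk}

\noindent To obtain examples in all ranks, we need a supply of bundles over spheres which have no section.
The following lemma is a direct application of the two classical results recalled in the introduction.

\begin{lem} \label{lem:no_reduction}
Let \( G \) be a compact Lie group, and \( H \) a closed subgroup with \( \dim H < \dim G \).
Then there exist \( n \geq 2 \) and a principal \( G \)-bundle \( P \to S^n \) such that \( P/H \to S^n \) has no section.
\end{lem}
\begin{proof}
By \eqref{eq:dimension}, there is \( k \geq 1 \) such that \( \pi_k(H) \otimes \Q \) has smaller dimension than \( \pi_k(G) \otimes \Q \).
Its image is a proper subspace, which has finitely many conjugates under \( \pi_0(G) \).
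A rational vector space is not a finite union of proper subspaces, so, after clearing denominators, we find \( \alpha \in \pi_k(G) \) none of whose conjugates is in the image of \( \pi_k(H) \).

Let \( n \eqdef k + 1 \), and let \( P \) be the bundle with clutching class \( \alpha \).
A section of \( P/H \) would reduce the structure group of \( P \) to \( H \).
The clutching class of the reduction would then map to a conjugate of \( \alpha \), a contradiction.
\end{proof}

\begin{thm} \label{thm:ranks}
There exists a vector bundle of rank \( r \) over a finite CW complex which admits no CW structure if and only if \( r \geq 2 \).
The base of any such bundle has dimension at least \( r + 1 \), and this bound is attained for every even \( r \geq 2 \).
\end{thm}
\begin{proof}
A bundle of rank \( 0 \) is homeomorphic to its base.
Proposition \ref{prop:positive} excludes rank \( 1 \) and gives the lower bound on the dimension.

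For \( r \geq 2 \), Lemma \ref{lem:no_reduction} applied to \( \mathrm{SO}(r-1) \subseteq \mathrm{SO}(r) \) gives a vector bundle of rank \( r \) over some \( S^n \), with \( n \geq 2 \), which has no nowhere zero section.
By Theorem \ref{thm:vector}, its pullback along a retraction \( B_n \to S^n \) admits no CW structure.
When \( r \) is even, we can take the tangent bundle of \( S^r \), and \( \dim B_r = r + 1 \).
\end{proof}

\subsection{Equivariant CW complexes}

Let \( G \) be a compact Lie group.
Recall that a \emph{\( G \)-CW complex} is a \( G \)-space built by attaching cells \( G/L \times D^k \), with \( L \) a closed subgroup, in order of increasing \( k \) \cite[Section II.1]{tom_dieck}.
Its orbit space is a CW complex.
Conversely, a principal \( G \)-bundle over a finite CW complex is a free \( G \)-CW complex, with one equivariant cell for each cell of the base, because it becomes trivial when pulled back along each characteristic map.
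We say that a \( G \)-space \emph{admits a \( G \)-CW structure} if it is equivariantly homeomorphic to a \( G \)-CW complex, and we give products the diagonal action.

\begin{thm} \label{thm:equivariant}
Let \( H \) be a closed subgroup of a compact Lie group \( G \).
The following are equivalent:
\begin{enumerate}
    \item \( H \) has finite index in \( G \);
    \item every \( G \)-CW complex admits an \( H \)-CW structure;
    \item for every \( G \)-CW complex \( X \), the product \( X \times G/H \) admits a \( G \)-CW structure;
    \item for every free \( G \)-CW complex \( X \) with four equivariant cells, the orbit space \( X/H \) admits a CW structure.
\end{enumerate}
\end{thm}
\begin{proof}
If \( H \) has finite index, then it is open, and each \( G/L \) is a finite topological disjoint union of \( H \)-orbits.
Splitting every equivariant cell accordingly turns a \( G \)-CW structure into an \( H \)-CW structure, so (1) implies (2).
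Induction takes \( H \)-CW complexes to \( G \)-CW complexes, and \( G \times_H X \cong X \times G/H \) for every \( G \)-space \( X \), so (2) implies (3).
The orbit space of \( X \times G/H \) is \( X/H \), so (3) implies (4).

Suppose that \( H \) has infinite index.
Then the compact manifold \( G/H \) has positive dimension, so Lemma \ref{lem:no_reduction} provides a bundle \( P \to S^n \).
Let \( X \) be its pullback along a retraction \( B_n \to S^n \), which is a free \( G \)-CW complex with four equivariant cells.
The map \( X/H \to B_n \) is a fibre bundle with fibre \( G/H \), and it has no section, since it restricts to \( P/H \) over \( S^n \).
By Theorem \ref{thm:section}, \( X/H \) admits no CW structure.
Thus (4) implies (1).
\end{proof}

\begin{cor}
For every compact Lie group \( G \) of positive dimension, there is a finite free \( G \)-CW complex \( X \) whose underlying space admits no CW structure.
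The product \( X \times G \) of two finite free \( G \)-CW complexes admits no \( G \)-CW structure.
\end{cor}
\begin{proof}
Take \( H \) to be the trivial subgroup in Theorem \ref{thm:equivariant}, and note that the orbit space of \( X \times G \) is \( X \).
\end{proof}

\begin{rmk}
In our examples the fibres are smooth manifolds, and the pathology is in an attaching map of the base.
We do not decide whether a bundle over a finite \emph{simplicial} complex, with an arbitrary finite CW complex as its fibre, always admits a CW structure.
We also leave open the least dimension of the base in Theorem \ref{thm:ranks} when the rank is odd.
\end{rmk}

\end{document}
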